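\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}

\title[Harmonic morphisms on domains of space forms]
{Harmonic morphisms on domains of space forms: algebraicity and global extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a harmonic morphism from an arbitrarily small domain of a Euclidean space, a sphere or a hyperbolic space to any Riemannian manifold of dimension at least three. We prove that the tangent spaces of the fibres of $f$ depend algebraically on the point, and that the fibres extend to a foliation of the whole space, singular only along an algebraic set of codimension at least two. For fibres of dimension one this follows from Bryant's classification, and for targets of dimension two it is false. We give applications to hyperbolic manifolds of finite volume and to Riemannian foliations with basic mean curvature.
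\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t,t\ge0)$ be a planar Brownian motion and let $f$ be a non-constant holomorphic function. By a classical theorem of P.~L\'evy, $f(X)$ is a Brownian motion run with the clock $\int_0^t|f'(X_s)|^2ds$. The maps $f:M\to N$ between Riemannian manifolds which send Brownian motion to a time-changed Brownian motion are the {\it harmonic morphisms}, see \cite{BCD,CFO}. They pull harmonic functions back to harmonic functions. Fuglede \cite{Fu} and Ishihara \cite{Is} characterized them by the existence of a function $v\ge0$, the speed of the clock, such that
\[
\Delta_M(h\circ f)=v\cdot(\Delta_Nh)\circ f\qquad\text{for all smooth }h.
\]

A basic problem of the theory, which for $\R^3$ goes back to Jacobi (see \cite{BW}), is to describe the harmonic morphisms defined on a domain $U$ of a space form $M=\R^m$, $\Sph^m$ or $\Hyp^m$. The target is one of the unknowns, so the object to be described is the foliation of $U$ by the fibres. When $n=\dim N$ equals $2$, there are many transcendental and purely local solutions. An example is $z_2-g(z_1)$ on a domain of $\C^2$, where $g$ is holomorphic in a disc and has a natural boundary. When $n\ge3$ the equations are overdetermined.

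In \cite{Br}, Bryant solved the problem for $n\ge3$ and fibres of dimension one. The fibres are then either the orbits of a Killing field or the geodesics orthogonal to an umbilical hypersurface. In particular, every local solution is a piece of a global algebraic one. Pantilie and Wood \cite{PW} extended the classification to Einstein manifolds when $n\ge4$, still for fibres of dimension one. Fibres of higher dimension were treated in \cite{KW,Gu} under hypotheses which make them totally geodesic. Ababou, Baird and Brossard \cite{ABB} proved that $f$ is a polynomial if $N=\R^n$, $n\ge3$, and $U$ is the complement of a closed polar set in $\R^m$.

In general one cannot hope for a list like Bryant's. The examples include the quotient maps of compact groups of isometries, the isoparametric foliations and the Clifford foliations of \cite{Ra}. The question which remains, and which to our knowledge has been open for all fibre dimensions greater than one, is whether the rigidity found by Bryant persists. Are there transcendental solutions with $n\ge3$, or solutions which exist only locally?

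The aim of this paper is to show that there are none. We make no assumption on the domain $U$, on the fibres or on the metric of $N$. Theorem \ref{algebraic} states that, for $n\ge3$, {\it the tangent space of the fibre through $x$ is an algebraic function of $x$}. Theorem \ref{global} states that {\it the fibres extend to a foliation of $M\setminus\Sigma$, locally given by harmonic morphisms, where $\Sigma$ is an algebraic set of codimension at least two}. Both results hold, more generally, for maps which send Brownian motion to a time change of any elliptic diffusion.

The proofs take place in the complex domain. In Section \ref{lines} we show that the foliation is rational along certain null lines. Null lines are a standard tool of conformal geometry \cite{Le}, and they were used for harmonic morphisms to surfaces in \cite{BWs}. Deducing algebraicity from a family of curves recalls Webster's work \cite{We}, but our lines need not connect nearby points. In Section \ref{alg} we reach the missing directions by means of results of Zerner and Bony on the Cauchy problem, and we obtain a doubling inequality. We conclude by counting dimensions, in the manner of Siegel \cite{Si} and Bernstein \cite{Be}. In Section \ref{ext} we show that the resulting algebraic function has no monodromy on the real space.

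Section \ref{appli} contains two applications. A hyperbolic manifold of finite volume has no non-constant harmonic morphism to a manifold of smaller dimension $n\ge3$. Every local Riemannian foliation of a space form with basic mean curvature extends globally off a set of codimension two.

\section{Morphisms and null lines}\label{lines}

\subsection{The state space}
We treat the three space forms together. Put $d=m$ if $M=\R^m$, and $d=m+1$ otherwise. We equip $\C^d$ with the bilinear form $x\cdot y=\sum x_jy_j$, use it to identify vectors with covectors, and write $\Delta=\sum\partial_j^2$. A vector $\xi$ is {\it null} if $\xi\cdot\xi=0$.

In the Euclidean and spherical cases let $E=E_+=\R^d$. In the hyperbolic case let $E=\R^m\times i\R$, realize $\Hyp^m$ as a sheet of $\{x\in E:x\cdot x=-1\}$, and let $E_+$ be the open convex cone over it. The form is then positive definite on $E\cap x^\perp$ for each $x\in E_+$. In all cases the points of $E$ are called {\it real}, and conjugation in $\C^d$ is taken with respect to $E$.

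A function on a domain of $\Sph^m$ or $\Hyp^m$ will be extended to the cone over this domain as a homogeneous function of degree $0$. On such functions $\Delta=|x\cdot x|^{-1}\Delta_M$. The word {\it generic} means outside a proper analytic subset. Generic real points are dense among the real points.

\subsection{Morphisms and harmonic distributions}
\begin{defi}\label{morphism}
Let $U\subset M$ be open and connected. Let $L$ be an elliptic operator of order two with smooth real coefficients on an $n$-dimensional manifold $N$, with $L1=0$. A non-constant smooth map $f:U\to N$ is a {\bf morphism} if, for some function $v\ge0$,
\begin{equation}\label{inter}
\Delta_M(h\circ f)=v\cdot(Lh)\circ f\qquad\text{for all smooth }h.
\end{equation}
\end{defi}

Harmonic morphisms correspond to $L=\Delta_N$. Until Section \ref{appli} we assume that $n\ge3$.

Take local coordinates on $N$ which are annihilated by $L$, so that $L=\sum g^{ab}\partial_a\partial_b$. After passing to the cone if necessary, \eqref{inter} becomes
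\begin{equation}\label{system}
\Delta f^a=0,\qquad \nabla f^a\cdot\nabla f^b=v\,g^{ab}(f).
\end{equation}
Thus the $f^a$ are real analytic, and $f$ is a submersion on a dense open set. Dividing $L$ by a function we may assume that $g^{11}=1$. Then \eqref{system} shows that the $g^{ab}$ are analytic near the image of any point where $f$ is a submersion. Near such a point everything extends holomorphically to a ball of $\C^d$. The {\it horizontal space} $H_x$ is the complex span of the vectors $\nabla f^a(x)$, and $V_x=H_x^\perp=\ker df(x)$. A function is {\it basic} if its differential vanishes on $V$.

\begin{defi}
A holomorphic distribution $H$ of rank $n$ on an open subset of $\C^d$ is {\bf harmonic} if the form is non-degenerate on each $H_x$, the distribution $V=H^\perp$ is integrable and, for local submersions $f$ with $\ker df=V$, all ratios of the functions $\nabla f^a\cdot\nabla f^b$ and $\Delta f^a$ are basic.
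\end{defi}

The last condition means that \eqref{inter} holds with a holomorphic operator $L$ and a function $v\ne0$. So it does not depend on the choice of $f$. By the Cauchy--Kovalevskaya theorem, $f$ can be chosen to satisfy \eqref{system}.

\begin{rem}\label{persist}
A harmonic distribution remains harmonic under analytic continuation, as long as it is non-degenerate. Indeed, integrability is an analytic identity. The last condition is an analytic identity in each foliation chart, so it passes from one chart to the next. The same holds for the property that $L$ is locally a multiple of a Laplace--Beltrami operator. Writing $L=\Delta_g+\theta^\sharp$, this property means $d\theta=0$, because $n\ge3$.
\end{rem}

\subsection{Rationality along lines}
Let $H$ be a harmonic distribution on a ball, and put
\[
\cC=\{(x,\xi):\ \xi\in H_x,\ \xi\cdot\xi=0,\ \xi\ne0\}\subset T^*\C^d .
\]
This is a complex manifold of dimension $d+n-1$. Since $n\ge3$, the null cone of $H_x$ is irreducible, and each of its non-empty open subsets spans $H_x$.

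\begin{lemma}\label{coiso}
The manifold $\cC$ is coisotropic, and it is invariant under the local flow $(x,\xi)\mapsto(x+s\xi,\xi)$.
\end{lemma}
\begin{proof}
It is cut out by the independent functions $\xi\cdot\xi$ and $\xi\cdot Z(x)$, where $Z$ runs through a frame of $V$. On $H$ write $\xi=\sum p_a\nabla f^a$, so that $\xi\cdot\xi=v\sum g^{ab}(f)p_ap_b$. The Hamiltonian flow of $\xi\cdot Z$ is the cotangent lift of the flow of $Z$. It preserves $H$ and fixes $f$ and $p$, hence it preserves $\cC$. So all Poisson brackets of the defining functions vanish on $\cC$. In particular the Hamiltonian flow of $\xi\cdot\xi$ preserves $\cC$.
\end{proof}

\begin{defi}
A holomorphic vector field $\zeta$ is {\bf admissible} if, locally in $x$ and for small $s\in\C$, the space $H_{x+s\zeta(x)}$ has a basis whose entries are polynomials in $s$ with coefficients holomorphic in $x$.
\end{defi}

\begin{proposition}\label{rational}
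\begin{itemize}
\item[(i)] If $e_1,\dots,e_n$ is a holomorphic orthonormal frame of $H$, then $\zeta=e_1+ie_2$ is admissible.
\item[(ii)] If $f(x+s\zeta(x))=f(x)$ for all $x$ and small $s$, then $\zeta$ is admissible.
\end{itemize}
\end{proposition}
\begin{proof}
(i) For $3\le c\le n$ consider the horizontal null vectors
\[
\xi(y,\tau)=(1-\tau^2)e_1(y)+i(1+\tau^2)e_2(y)+2\tau e_c(y).
\]
Let $y(\tau)$ solve $y+s\xi(y,\tau)=x+s\zeta(x)$ with $y(0)=x$. By Lemma \ref{coiso}, the vector $\Xi(\tau)=\xi(y(\tau),\tau)$ lies in $H_{x+s\zeta(x)}$ for all small $\tau$. Hence so do $\Xi(0)$, $\Xi'(0)$ and $\Xi''(0)$. By implicit differentiation, these vectors are polynomials in $s$ divided by powers of $\det(I+sD\zeta(x))$. At $s=0$ they equal $e_1+ie_2$, $2e_c$ and $-2e_1+2ie_2$. As $c$ varies they span $H_x$, so $n$ of them form a basis for small $s$.

(ii) Differentiation in $x$ gives $\nabla f^a(x+s\zeta(x))=(I+sD\zeta(x))^{-T}\nabla f^a(x)$.
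\end{proof}

Every non-zero null vector of $H_x$ is the value of a field as in (i). We now produce enough fields as in (ii). Let $f$ be the holomorphic extension of a morphism, and let
\[
W_x=\{\xi\in\C^d:\ (\xi\cdot\nabla)^jf(x)=0\ \text{ for all }j\ge1\}
\]
be the set of directions of lines through $x$ on which $f$ is constant.

\begin{lemma}\label{generic}
There are a real point $x_0$ and holomorphic vector fields $\zeta_1,\dots,\zeta_r$ near $x_0$, with $r\ge0$, such that for all $x$ near $x_0$
\[
\zeta_l(x)\in W_x\subset\operatorname{span}(\zeta_1(x),\dots,\zeta_r(x)),\qquad\det\big(\zeta_l(x)\cdot\zeta_{l'}(x)\big)\ne0.
\]
\end{lemma}
\begin{proof}
Let $K$ be the field of fractions of the holomorphic functions on the ball. Regard the forms $(\xi\cdot\nabla)^jf^a$ as elements of $K[\xi]$. Their common zeros in $\overline K^{\,d}$ span a Galois invariant subspace, of dimension $r$ say. It is cut out by $d-r$ independent linear forms over $K$. By the Nullstellensatz, a power of each of these lies in the ideal generated by our forms. So, for generic $x$, the span of $W_x$ has dimension at most $r$.

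Choose $r$ independent common zeros $\zeta_l$. Their coordinates lie in a finite extension $K(\theta)$. Near a generic real point, the minimal polynomial of $\theta$ has a holomorphic root, and the $\zeta_l$ become meromorphic vector fields. Near a generic real point $x_0$ of that neighbourhood they are holomorphic and independent. They take values in $W_x$, so their span contains $W_x$.

Since $f$ is real on $E$, the set $W_{x_0}$ is invariant under conjugation. Its span is therefore the complexification of a subspace of $E$, and the form is non-degenerate on it. In the hyperbolic case this holds because the subspace contains the timelike vector $x_0$.
\end{proof}

\section{Algebraicity of the horizontal distribution}\label{alg}

\subsection{Euclidean motions acting on basic harmonic functions}
Let $\cE$ be the algebra of differential operators generated by the fields $\partial_j$ and $x_j\partial_l-x_l\partial_j$. Let $\cE_k$ be the span of the products of at most $k$ generators. All these operators commute with $\Delta$. The letter $C$ will denote constants independent of $k\ge1$ and of $P\in\cE_k$.

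We work near the point $x_0$ of Lemma \ref{generic}. After a complex orthogonal change of coordinates, $H_{x_0}$ is spanned by the first $n$ basis vectors, and $H_x$ is the graph of a matrix $(b_{ja}(x))_{a\le n<j}$ which vanishes at $x_0$. Let $I$ be the set of multi-indices $\beta$ with $\beta_1\le1$ and $\beta_j=0$ for $j>n$. A function $h$ is basic and satisfies $\Delta h=0$ if and only if
\begin{equation}\label{reduced}
\partial_jh=\sum_{a\le n}b_{ja}\partial_ah\quad(j>n),\qquad
\partial_1^2h=\sum_{\beta\in I,\ |\beta|\le2}c_\beta\,\partial^\beta h .
\end{equation}
The second equation is obtained by substituting the first ones in $\Delta h=0$. Its coefficients $c_\beta$ are polynomials in the $b_{ja}$, their first derivatives and $(1+\sum_jb_{j1}^2)^{-1}$.

Let $B\Subset B^*$ be small balls centred at $x_0$, and let $\cA$ be the space of bounded holomorphic solutions of \eqref{reduced} on $B^*$. If $B^*$ is small enough, then for all $x\in B$ and $\beta\in I$ there is $h_{x,\beta}\in\cA$ such that
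\begin{equation}\label{dual}
\sup_{B^*}|h_{x,\beta}|\le C,\qquad \partial^{\beta'}h_{x,\beta}(x)=\beta!\,\delta_{\beta\beta'}\quad(\beta'\in I).
\end{equation}
To see this, solve the second equation of \eqref{reduced} on the slice $\{y_j=x_j,\ j>n\}$, with the Cauchy data of $(y-x)^\beta$ on $\{y_1=x_1\}$. The linear Cauchy--Kovalevskaya theorem gives a solution on a polydisc of fixed radius, with a fixed bound. Extend it as a basic function. By \eqref{inter} its Laplacian, which vanishes on the slice, vanishes everywhere.

For $P\in\cE$ and $x\in B$ put
\[
|P|(x)=\sup\{|Ph(x)|:\ h\in\cA,\ \textstyle\sup_{B^*}|h|\le1\}.
\]

\begin{lemma}\label{coeff}
For $P\in\cE_k$ there are holomorphic functions $R_\beta$, where $\beta\in I$ and $|\beta|\le k$, with the following properties.
\begin{itemize}
\item[(i)] $Ph=\sum R_\beta\,\partial^\beta h/\beta!$ for all $h\in\cA$.
\item[(ii)] $C^{-1}\max_\beta|R_\beta|\le|P|\le C^k\max_\beta|R_\beta|$ on $B$.
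\item[(iii)] Let $\zeta$ be admissible. Locally in $x$ there is a holomorphic function $\delta(x,s)$, independent of $k$ and $P$, with $\delta(x,0)\ne0$, such that $\delta(x,s)^{8k}R_\beta(x+s\zeta(x))$ is a polynomial in $s$ of degree at most $Ck$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a$ stand for any of the coefficients $b_{ja}$, $c_\beta$. Give weight $1+|\gamma|$ to $\partial^\gamma a$ and weight $1$ to each $x_j$. For a multi-index put
$w(\alpha)=2\alpha_1+\sum_{2\le j\le n}\alpha_j+3\sum_{j>n}\alpha_j$.
If $\alpha\notin I$, differentiating one of the equations \eqref{reduced} expresses $\partial^\alpha h$ as a linear combination of terms $(\partial^\gamma a)\,\partial^{\alpha'}h$ with $1+|\gamma|+w(\alpha')\le w(\alpha)$ and $|\alpha'|\le|\alpha|$. By induction on $w(\alpha)$, the derivative $\partial^\alpha h$ is a combination of the $\partial^\beta h$ with $\beta\in I$ and $|\beta|\le|\alpha|$, whose coefficients are polynomials of weight at most $3|\alpha|$. This gives (i), with $R_\beta$ of weight at most $4k$. Part (ii) follows from \eqref{dual} and Cauchy's estimates.

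For any function $u$ we have
\begin{equation}\label{chain}
(\nabla u)(x+s\zeta(x))=(I+sD\zeta(x))^{-T}\,\nabla_x\big[u(x+s\zeta(x))\big].
\end{equation}
By admissibility and \eqref{chain}, the functions $a(x+s\zeta(x))$ and the entries of $(I+sD\zeta)^{-1}$ are rational in $s$, with a common denominator $\delta$ such that $\delta(x,0)\ne0$. Applying \eqref{chain} repeatedly, we see that $\delta^{1+2|\gamma|}(\partial^\gamma a)(x+s\zeta(x))$ is a polynomial in $s$ of degree at most $C(1+|\gamma|)$. This gives (iii).
\end{proof}

\subsection{A doubling inequality}
We need two classical facts. The first is Zerner's extension theorem \cite{Ze}. We include the proof because we need a bound.

\begin{lemma}\label{zerner}
Let $\psi$ be a real $C^1$ function near $x\in\C^d$ with $\psi(x)=0$ and $d\psi(x)=\re(\xi\cdot dx)$, where $\xi\cdot\xi\ne0$. Every neighbourhood of $x$ contains a closed polydisc $K\subset\{\psi>0\}$ and a concentric open polydisc $O\ni x$ with the following property. Any holomorphic solution of $\Delta u=0$ near $K$ extends from $K\cap O$ to $O$, and $\sup_O|u|\le10\sup_K|u|$.
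\end{lemma}
\begin{proof}
Choose linear coordinates $z=(z_1,z')$ centred at $x$ in which $\psi=\re z_1+o(|z|)$ and $\Delta$ is a constant multiple of $\sum\partial_{z_j}^2$. Let $A=\sqrt{8d}$ and, for small $\varepsilon>0$,
\[
K=\{|z_1-\varepsilon|\le\varepsilon/2,\ \|z'\|_\infty\le2A\varepsilon\},\qquad
O=\{|z_1-\varepsilon|<2\varepsilon,\ \|z'\|_\infty<A\varepsilon\}.
\]
Suppose that $|u|\le1$ on $K$. For $\|z'\|_\infty<A\varepsilon$ and $i=0,1$, Cauchy's estimates give
\[
|\partial_1^{2l+i}u(\varepsilon,z')|=|\Delta_{z'}^l\partial_1^iu(\varepsilon,z')|\le d^l(2l)!\,(A\varepsilon)^{-2l}(2/\varepsilon)^i .
\]
So the Taylor series of $u$ in $z_1-\varepsilon$ converges on $O$ and is bounded by $5\sum_l2^{-l}$.
\end{proof}

The second fact is due to Bony, see \cite[Theorem 8.5.9 and Corollary 8.5.10]{Ho}. Let $Z$ be a closed subset of a real manifold. A non-zero covector at $x\in Z$ is a {\it normal} of $Z$ if it equals $\pm d\psi(x)$ for a real $C^2$ function with $\psi\le\psi(x)=0$ on $Z$. Bony's theorem says that {\it if two smooth real functions on the cotangent bundle vanish at all normals of $Z$, then so does their Poisson bracket.}

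\begin{proposition}\label{doubling}
For every ball $B'\subset B$ and every compact set $K\subset B$ there is a constant $C$ such that
\[
\sup_K|P|\le C^k\sup_{B'}|P|\qquad\text{for all }k\ge1,\ P\in\cE_k .
\]
\end{proposition}
\begin{proof}
Let $\Omega\subset B$ be the set of points having a neighbourhood on which such an inequality holds. It is open and contains $B'$, and the inequality holds on each of its compact subsets. Suppose that $Z=B\setminus\Omega$ is not empty. Then some ball contained in $\Omega$ touches $Z$, so $Z$ has a normal. Let $\re(\xi\cdot dx)=d\psi(x)$ be any normal, with $\psi$ as above. Then $\{\psi>0\}\subset\Omega$.

First, $\xi\cdot\xi=0$. Otherwise we apply Lemma \ref{zerner} to the functions $Ph$, $h\in\cA$, and obtain $x\in\Omega$.

Second, $\xi\cdot\zeta(x)=0$ for every admissible field $\zeta$ near $x$. Otherwise there is a small $s_0$ with $\psi(x+s_0\zeta(x))>0$. Choose $0<\varepsilon<|s_0|$ so that the points $y+s\zeta(y)$, for $y$ near $x$ and $|s-s_0|\le\varepsilon$, stay in a compact subset of $\Omega$. Every polynomial $p$ satisfies
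\[
|p(0)|\le(|s_0|/\varepsilon)^{\deg p}\max_{|s-s_0|\le\varepsilon}|p(s)|.
\]
By Lemma \ref{coeff}(ii) and (iii), we again obtain $x\in\Omega$.

The fields of Proposition \ref{rational}(i) span $H$. Hence $\xi\cdot\nabla f^a(x)=0$ at every normal. The Hamiltonian field of $\re(\xi\cdot\xi)$ is given by $\dot x=2\xi$, $\dot\xi=0$. For any $c\in\C$ it sends $\re\big(c\,(\xi\cdot\nabla)^jf^a\big)$ to $2\re\big(c\,(\xi\cdot\nabla)^{j+1}f^a\big)$. By Bony's theorem and induction, all these functions vanish at every normal. In other words $\xi\in W_x$.

Thus $\xi$ lies in the span of the vectors $\zeta_l(x)$ of Lemma \ref{generic}. The fields $\zeta_l$ are admissible by Proposition \ref{rational}(ii), so $\xi$ is also orthogonal to them. Their Gram matrix is invertible, and therefore $\xi=0$. This is a contradiction.
\end{proof}

\subsection{The algebraicity theorem}
We can now prove our first main result.

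\begin{theorem}\label{algebraic}
Let $f$ be a morphism from a domain of a space form to a manifold of dimension $n\ge3$. Then the Zariski closure of the graph of $x\mapsto H_x$ in $\C^d\times\operatorname{Gr}(n,\C^d)$ is irreducible of dimension $d$. Equivalently, the entries of the orthogonal projection onto $\ker df(x)$ are algebraic functions of $x$.
\end{theorem}
\begin{proof}
By analytic continuation it is enough to consider the graph over $B$. This is a connected complex manifold, so its closure is irreducible. Let $\cI\subset\cE$ be the left ideal of operators which annihilate $\cA$. We first show that
\begin{equation}\label{growth}
\dim\cE_k/(\cI\cap\cE_k)=O(k^{d+n-2}).
\end{equation}
Take balls $B_r\subset B_{2r}\Subset B$ centred at $x_0$. Suppose that $P\in\cE_k$ and that every function $Ph$, $h\in\cA$, vanishes to order $l$ at $x_0$. The Schwarz lemma gives $\sup_{B_r}|P|\le2^{-l}\sup_{B_{2r}}|P|$. If $l$ is a sufficiently large fixed multiple of $k$, Proposition \ref{doubling} forces $P\in\cI$. So $P$ is determined modulo $\cI$ by the linear map sending $h$ to the Taylor polynomial of degree $l$ of $Ph$ at $x_0$. This polynomial is harmonic, and so lies in a space of dimension $O(k^{d-1})$. By Lemma \ref{coeff}(i) it depends only on the $O(k^{n-1})$ numbers $\partial^\beta h(x_0)$ with $\beta\in I$ and $|\beta|\le l+k$. This proves \eqref{growth}.

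The generators of $\cE$ span a Lie algebra. Hence the graded module associated with $\cE/\cI$ is the quotient of a polynomial ring $\C[\xi_j,\omega_{jl}]$ by a homogeneous ideal $J$. By \eqref{growth}, the zero set of $J$ has dimension at most $d+n-2$. On $\{\xi\ne0\}$, the non-empty fibres of the map $(x,\xi)\mapsto(\xi,x\wedge\xi)$ are lines. Therefore
\[
\Gamma=\{(x,\xi):\ \xi\ne0,\ a(\xi,x\wedge\xi)=0\ \text{ for all }a\in J\}
\]
has dimension at most $d+n-1$.

We claim that $\cC\subset\Gamma$ over $B$. Let $a\in J$ be homogeneous of degree $k$. Then $a(\xi,x\wedge\xi)$ is the symbol of order $k$ of some $P\in\cI\cap\cE_k$. Given $(x,\xi)\in\cC$, put $p(y)=(\xi\cdot(y-x))^k$. By \eqref{dual} there is $h\in\cA$ with $\partial^\beta h(x)=\partial^\beta p(x)$ for all $\beta\in I$. By \eqref{reduced}, $h$ vanishes to order $k$ at $x$. Its Taylor term of degree $k$ is harmonic and constant in the directions of $V_x$, and so is $p$. Such a polynomial is determined by its derivatives with indices in $I$. Hence $h=p+O(|y-x|^{k+1})$, and $0=Ph(x)=k!\,a(\xi,x\wedge\xi)$.

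For $x$ in a Zariski open set, the fibre $\Gamma_x$ has dimension at most $n-1$. It then contains the punctured null cones of only finitely many non-degenerate $n$-planes. Indeed, each such cone is an irreducible component of $\Gamma_x$ and spans its plane. The pairs formed by such a point $x$ and such a plane make up a constructible set of dimension at most $d$. This set contains a dense part of the graph of $H$.
\end{proof}

\section{Extension to the whole space}\label{ext}

\subsection{The branch locus}
By Theorem \ref{algebraic}, $H$ is a branch of a multivalued algebraic function on $\C^d$. Off an algebraic hypersurface all its branches are holomorphic and non-degenerate. They are harmonic by Remark \ref{persist}. Let $\cD$ be the union of those components of this hypersurface around which the local monodromy is not trivial. Then the branches continue meromorphically along every path in $\C^d\setminus\cD$. In the spherical and hyperbolic cases $\cD$ is a cone, and every branch satisfies $H_x\perp x$.

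\begin{proposition}\label{null}
The normal vector of $\cD$ is null at every regular point.
\end{proposition}
\begin{proof}
Consider a generic point of a component whose normal is not null. Take normal coordinates $(q,y)$ there, so that $\cD=\{q=0\}$, $\nabla q\cdot\nabla q=1$ and $\nabla q\cdot\nabla y_i=0$. A given branch of $H$ is holomorphic in $(t,y)$, where $q=t^e$. We must show that it depends only on $(q,y)$. A meromorphic foliation is regular outside a set of codimension two. So we may assume that the leaves are the fibres of a holomorphic submersion $f(t,y)$, and that either they are transverse to $\{t=0\}$ or this hypersurface is a union of leaves.

In the first case every leaf contains points with $t\ne0$. Hence $L$ is holomorphic and non-degenerate on the local leaf space, and we may choose $f$ with $\Delta f=0$. By Lemma \ref{zerner}, applied with $\psi=\re q$, the map $f$ is holomorphic in $(q,y)$, as required.

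In the second case there is a basic function $F=\sum_{i\ge e}F_i(y)t^i$ with $F_e\ne0$, namely the $e$-th power of a basic defining function of $\{t=0\}$. For a series $u$ in $t$, let $\nu(u)$ be the least exponent occurring in $u$ which is not divisible by $e$. Put $j=\nu(F)$.

The field $F^{1-1/e}\,\nabla F/(\nabla F\cdot\nabla F)$ is holomorphic in $(t,y)$ and transverse to $\{t=0\}$. Since $H$ is harmonic, it sends basic functions to basic functions. We may therefore take $f=(F^{1/e},f')$, where $f'=(f^2,\dots,f^n)$ is constant along this field and has fixed values on $\{t=0\}$. Thus
\[
\partial_qf'=-(\partial_qF)^{-1}\,\nabla_yF\cdot\nabla_yf'.
\]
Here $\nabla_yF=O(t^e)$, $\nu(\nabla_yF)\ge j$ and $\nu(\partial_qF)\ge j-e$. So the coefficients of this equation have $\nu\ge j$, and $\nu(f')\ge j$.

Suppose that $j<\infty$ and put $\alpha=j/e$. The function $\Delta F/(\nabla F\cdot\nabla F)$ is basic and is $O(t^{1-e})$. It thus has an expansion $\sum_{i>-e}\beta_i(f')F^{i/e}$, in which the terms with $e\mid i$ have $\nu\ge j$. On the other hand, a direct computation shows that its first term with exponent not divisible by $e$ is $\alpha(\alpha-1)F_jF_e^{-2}t^{j-2e}$. Comparing the two expansions we get $\alpha(\alpha-1)F_j=\beta_{j-2e}(f')F_e^{\alpha}$ on $\{t=0\}$. Hence
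\[
F-\frac{\beta_{j-2e}(f')}{\alpha(\alpha-1)}\,F^\alpha
\]
is a basic function with the same leading term as $F$ and with $\nu>j$.

Repeating this step we make $j$ as large as we wish. The gradients of $F,f^2,\dots,f^n$ span $H$, they are independent at $t=0$, and they have $\nu\ge j-e$. So the coordinates of $H$ in a chart of the Grassmannian have $\nu=\infty$.
\end{proof}

Put $S=\cD\cap E_+$. A real hypersurface contained in $S$ would have a real null normal, orthogonal to $x$ in the hyperbolic case. This is impossible, so $\dim S\le d-2$.

\subsection{Monodromy around the real points}
We call a branch of $H$ {\it real} if its values at real points are complexifications of subspaces of $E$. The form is positive definite on these subspaces, and on their limits at points of $E_+$.

\begin{proposition}\label{meridian}
There is a semialgebraic set $S'\subset S$ of dimension at most $d-3$ with the following property. Near each $p\in S\setminus S'$ the set $S$ is an analytic manifold of codimension two, and every real branch of $H$ is unchanged by continuation along a small real circle around $S$.
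\end{proposition}
\begin{proof}
{\it Coordinates.} Let $S$ be an analytic manifold of codimension two near $p$, and let $T$ be its complexification. Its normal plane is positive definite, so the complexified normal plane contains two conjugate null directions. Solve the equation $\nabla z\cdot\nabla z=0$, taking as Cauchy data a defining function of $S$ in a real hypersurface containing $S$. Put $w(x)=\overline{z(\bar x)}$. We obtain holomorphic coordinates $(z,w,y)$ on a polydisc, in which
\[
T=\{z=w=0\},\qquad\nabla z\cdot\nabla z=\nabla w\cdot\nabla w=0,\qquad\nabla z\cdot\nabla w\ne0 .
\]
The real points are those with $w=\bar z$ and $y$ real.

A hypersurface with null normal contains its normal lines, because its conormal bundle is Lagrangian and lies in $\{\xi\cdot\xi=0\}$. Thus $\{z=0\}$ and $\{w=0\}$ are swept out by the null lines normal to $T$. The normalization of $\cD$ is smooth in codimension one. So, for $p$ outside a set $S'$ as in the statement, each local component of $\cD$ at $p$ has a parametrization $x(t,y)$ in which $x(0,y)$ parametrizes $T$. Its limiting tangent hyperplanes along $T$ contain the tangent space of $T$. By Proposition \ref{null}, the component contains a null normal line through each point of $T$. Hence $\cD\subset\{zw=0\}$ near $p$.

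Put $z=r\tau$ and $w=r/\tau$. The real circle is $|\tau|=1$, with $r>0$ and $y$ fixed. Near a generic point $(0,\tau_0,y_0)$ with $|\tau_0|=1$ and $y_0$ real, a given real branch $H$ is a holomorphic function of $(t,\tau,y)$, where $r=t^e$. Let $H^0(\tau,y)$ be its value at $t=0$. We distinguish two cases.

\smallskip
{\it Case 1: $H^0$ is tangent to $T$ for all $(\tau,y)$.} Then $V$ is spanned by two fields $\partial_z+a\cdot\partial_y$ and $\partial_w+a'\cdot\partial_y$, and by independent fields in the $y$ directions, all with coefficients holomorphic in $(t,\tau,y)$. So in the coordinates $(t,\tau,y)$ the foliation is regular and transverse to $\{t=0\}$, and on $\{t=0\}$ it is tangent to $\partial_\tau$. As in the proof of Proposition \ref{null}, it is defined by a submersion
\[
f=f_0(y)+\sum_{j\ge1}t^jf_j(\tau,y)
\]
which satisfies \eqref{system} for $t\ne0$. We take $f$ real at real points and $g^{11}=1$. The matrix $g$ is holomorphic and invertible near $f_0(y_0)$.

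The equation $\Delta f=0$ reads $\partial_z\partial_wf=Qf$. The operator $Q$ has coefficients holomorphic in $(z,w,y)$, and each of its terms contains at most one derivative in $(z,w)$. We claim that $t^jf_j$ is a finite sum of terms $c(y)z^aw^b$, where $a,b\ge0$, the degree $a+b$ equals $j/e$, and at least one of $a,b$ is an integer. Indeed, by induction $\partial_z\partial_w(t^jf_j)$ is a finite sum of terms $c(y)z^aw^b$ with $a,b>-1$, one of them an integer. These can be integrated term by term. The solutions of degree $j/e$ of the homogeneous equation are the combinations of $z^{j/e}$ and $w^{j/e}$. This proves the claim.

Suppose that some exponent is not an integer, and let $\alpha$ be the least degree in which this happens. In that degree $Qf$ makes no contribution. Since $f$ is real, its part of degree $\alpha$ is $uz^\alpha+\bar uw^\alpha$ for real $y$, with $u=u(y)\in\C^n$ not identically zero. We compare the coefficients of $z^{\alpha-1}w^{\alpha-1}$ in
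\[
\nabla f^a\cdot\nabla f^b=(\nabla f^1\cdot\nabla f^1)\,g^{ab}(f).
\]
A monomial with two non-integer exponents needs at least two factors with a non-integer exponent from the expansion of $f$. Each has degree at least $\alpha$. So the degree $2\alpha-2$ is reached only when there are exactly two such factors, both have degree $\alpha$ and are differentiated in $(z,w)$, and all other factors have degree $0$. We obtain
\[
\re(u^a\bar u^b)=|u^1|^2\,g^{ab}(f_0).
\]
The left-hand side has rank at most $2<n$. Hence $u^1=0$, and then $u=0$, a contradiction.

So the part of $f$ of degree $l$ is a homogeneous polynomial in $(z,w)$. For $r=1$ it is bounded by $C^{l+1}$ on a fixed disc about $\tau_0$. Its coefficients are then bounded by $C^{l+1}$ with a larger $C$. Thus $f$ is holomorphic near $(0,0,y_0)$ in the coordinates $(z,w,y)$, and $H$ has no monodromy there.

\smallskip
{\it Case 2: $H^0$ is not tangent to $T$ at a generic real point.} Since $H^0$ is real, neither $dz$ nor $dw$ vanishes on it. Its null cone is irreducible and spans it. So it contains a null vector $\xi^0$ with $dz(\xi^0)\,dw(\xi^0)\ne0$. Fix a corresponding real point $x$ with small $r>0$, and a null vector $\xi\in H_x$ close to $\xi^0$. For all $(x',\xi')\in\cC$ near $(x,\xi)$, the line $x'+s\xi'$ crosses each of $\{z=0\}$ and $\{w=0\}$ transversally, exactly once for small $s$, and at a parameter $s=O(r)$.

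Suppose that the two crossing points are distinct for some $(x',\xi')$. Loops around them in the $s$-plane generate the fundamental group of the polydisc minus $\{zw=0\}$. Extend $\xi'$ to an admissible field $\zeta$ by Proposition \ref{rational}(i). For all $x''$ near $x'$, the space $H_{x''+s\zeta(x'')}$ is rational in $s$. Hence the germ of $H$ is unchanged along both loops, and we are done.

Otherwise all these lines meet $T$. Then, near $(x,\xi)$, the manifold $\cC$ is contained in
\[
\cM=\{(p'+s\eta,\eta):\ p'\in T,\ \eta\cdot\eta=0\},
\]
which is a manifold of codimension two in $T^*\C^d$. Split $\eta=\eta^\top+\eta^\perp$ into its parts tangent and normal to $T$ at $p'$. On $\cM$ the canonical one-form equals $\eta^\top\cdot dp'$. Therefore the generator of the rotations
\[
(p',s,\eta)\longmapsto(p',s,\eta_\theta),\qquad\eta_\theta=\eta^\top+R_\theta\eta^\perp,
\]
where $R_\theta$ turns the normal plane through the angle $\theta$, is symplectically orthogonal to $\cM$. It is then symplectically orthogonal to $\cC$, and so it is tangent to $\cC$ by Lemma \ref{coiso}. Thus, starting from any point of $\cC$ near $(x,\xi)$, we have
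\begin{equation}\label{rot}
\eta_\theta\in H_{p'+s\eta_\theta}
\end{equation}
for small $\theta$.

Now let $\theta$ run from $0$ to $2\pi$. Since $s=O(r)$, the loop $p'+s\eta_\theta$ which starts at $x$ satisfies $z=e^{\pm i\theta}z(x)+O(r^2)$ and $w=e^{\mp i\theta}w(x)+O(r^2)$. It avoids $\{zw=0\}$ and is homotopic to the real circle. Relation \eqref{rot} persists under continuation along it. At $\theta=2\pi$ it says that the new branch contains $\xi'$ for every $(x',\xi')\in\cC$ near $(x,\xi)$. These vectors span $H_{x'}$, so the two branches coincide.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{global}
Let $M$ be $\R^m$, $\Sph^m$ or $\Hyp^m$, let $U\subset M$ be a domain, and let $f:U\to N$ be a morphism with $\dim N\ge3$. There exist a real algebraic set $\Sigma\subset M$ of codimension at least two and a real analytic foliation $\mathcal F$ of $M\setminus\Sigma$ such that:
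\begin{itemize}
\item[(i)] the tangent distribution of $\mathcal F$ is algebraic, and it equals $\ker df$ at every point of $U\setminus\Sigma$ where $f$ is a submersion;
\item[(ii)] locally, the leaves of $\mathcal F$ are the fibres of a morphism, and of a harmonic morphism if $f$ is one.
\end{itemize}
\end{theorem}
\begin{proof}
The germ of $H$ at $x_0$ continues meromorphically along all paths in the connected set $E_+\setminus S$, and the branches so obtained are real. Since $E_+$ is convex, every loop in $E_+\setminus S$ bounds a disc in $E_+$. In general position this disc misses $S'$ and meets $S$ transversally at finitely many points. So the fundamental group is generated by conjugates of the circles of Proposition \ref{meridian}, and the continuation is single-valued.

It is holomorphic except at points over which the Zariski closure of the graph of $H$ has a fibre of positive dimension. These points form an algebraic set of codimension at least two. Let $\Sigma$ be the union of its real points with $S$. On $E_+\setminus\Sigma$ the distribution $H$ is real, hence non-degenerate, hence harmonic by Remark \ref{persist}. The same remark gives the last assertion of (ii). In the spherical and hyperbolic cases everything is invariant under dilations and descends to $M$. Finally, $U\setminus\Sigma$ is connected, so (i) follows by analytic continuation.
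\end{proof}

\begin{rem}
The example in the Introduction shows that both theorems fail for $n=2$. The bound on the codimension of $\Sigma$ is attained by the orbits of the rotations of $\R^m$ about a subspace of codimension two.
\end{rem}

\begin{rem}
We do not bound the degree of the algebraic function $H$, and we do not prove that it is rational. Rationality means that $\cD$ is empty, whereas Proposition \ref{meridian} excludes only monodromy along real loops. We know no example with $\cD\ne\emptyset$.
\end{rem}

\section{Applications}\label{appli}

\subsection{Hyperbolic manifolds}
Since Theorem \ref{algebraic} is local, it applies to every manifold of constant curvature, complete or not.

\begin{corollary}
Let $Y$ be a connected hyperbolic manifold of dimension $m$ such that the Zariski closure of its holonomy group contains $SO_0(m,1)$. This holds in particular if $Y$ is complete and of finite volume. Then every harmonic morphism from $Y$ to a Riemannian manifold of dimension $n$, with $3\le n<m$, is constant.
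\end{corollary}
\begin{proof}
The assertion about finite volume is Borel's density theorem \cite{Bo}. Suppose that $f$ is not constant. Lift it to the universal cover of $Y$ and read it locally on $\Hyp^m$ through the developing map. All the germs of $H$ so obtained are continuations of each other, so their graphs have the same Zariski closure. This closure is invariant under the holonomy group, and hence under $SO_0(m,1)$. By Theorem \ref{algebraic}, its fibre over a generic $x\in\Hyp^m$ is finite. The stabilizer $SO(m)$ of $x$ is connected, so it fixes $H_x$. It acts irreducibly on $T_x\Hyp^m$, and therefore $n=m$.
\end{proof}

\subsection{Riemannian foliations with basic mean curvature}
Suppose that \eqref{inter} holds with $v=1$, so that the image of Brownian motion is a diffusion without any time change. Geometrically, $f$ is a Riemannian submersion and the mean curvature vector of its fibres projects to $N$. In this case no restriction on the dimension of $N$ is needed.

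\begin{corollary}\label{riem}
Let $f$ be a Riemannian submersion with basic mean curvature from a domain of $M=\R^m$, $\Sph^m$ or $\Hyp^m$ to a manifold of dimension $n\ge1$. Then its fibres extend to a Riemannian foliation with basic mean curvature of $M\setminus\Sigma$, where $\Sigma$ is algebraic of codimension at least two. The tangent distribution of this foliation is algebraic.
\end{corollary}
\begin{proof}
Embed $M$ as a totally geodesic subspace of the space form of dimension $m+2$. A tubular neighbourhood of $M$ is a warped product $M\times O$, where $O$ is a disc, with metric $c(y)^2g_M+g_O$. Its Laplacian is $c^{-2}\Delta_M+L'$, with $L'$ acting on $O$. So $f\times\mathrm{id}$ is a morphism to $N\times O$ for the operator $c^{-2}L+L'$, and Theorem \ref{global} applies to it. By analytic continuation, the leaves of the extended foliation of $M\times O$ are tangent to the slices $M\times\{y\}$. Restrict it to a generic slice, which meets the singular set in codimension at least two. The property that $\nabla f^a\cdot\nabla f^b$ and $\Delta_Mf^a$ are basic passes from chart to chart, as in Remark \ref{persist}.
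\end{proof}

For isoparametric hypersurfaces of spheres, global extension and algebraicity are due to M\"unzner \cite{Mu}. For isoparametric submanifolds of Euclidean space they are due to Terng \cite{Te}. Lytchak and Radeschi \cite{LR} proved that a singular Riemannian foliation of the whole sphere with closed leaves is given by the fibres of a polynomial map. In these cases the leaves themselves are algebraic. Corollary \ref{riem} assumes neither a flat normal bundle, nor a globally defined foliation, nor closed leaves. In this generality the leaves need not be algebraic, as the orbits of a screw motion show.

\begin{thebibliography}{99}

\bibitem{ABB} R.~Ababou, P.~Baird and J.~Brossard, Polyn\^omes semi-conformes et morphismes harmoniques, {\it Math. Z.} 231 (1999), 589--604.

\bibitem{BWs} P.~Baird and J.~C.~Wood, Harmonic morphisms, conformal foliations and shear-free ray congruences, arXiv:dg-ga/9603005.

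\bibitem{BW} P.~Baird and J.~C.~Wood, {\it Harmonic Morphisms Between Riemannian Manifolds}, Oxford University Press, 2003.

\bibitem{BCD} A.~Bernard, E.~A.~Campbell and A.~M.~Davie, Brownian motion and generalized analytic and inner functions, {\it Ann. Inst. Fourier} 29 (1979), 207--228.

\bibitem{Be} I.~N.~Bernstein, Modules over a ring of differential operators. Study of the fundamental solutions of equations with constant coefficients, {\it Funct. Anal. Appl.} 5 (1971), 89--101.

\bibitem{Bo} A.~Borel, Density properties for certain subgroups of semi-simple groups without compact components, {\it Ann. of Math.} 72 (1960), 179--188.

\bibitem{Br} R.~L.~Bryant, Harmonic morphisms with fibers of dimension one, {\it Comm. Anal. Geom.} 8 (2000), 219--265.

\bibitem{CFO} L.~Csink, P.~J.~Fitzsimmons and B.~{\O}ksendal, A stochastic characterization of harmonic morphisms, {\it Math. Ann.} 287 (1990), 1--18.

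\bibitem{Fu} B.~Fuglede, Harmonic morphisms between Riemannian manifolds, {\it Ann. Inst. Fourier} 28 (1978), 107--144.

\bibitem{Gu} S.~Gudmundsson, Harmonic morphisms between spaces of constant curvature, {\it Proc. Edinburgh Math. Soc.} 36 (1993), 133--143.

\bibitem{Ho} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Is} T.~Ishihara, A mapping of Riemannian manifolds which preserves harmonic functions, {\it J. Math. Kyoto Univ.} 19 (1979), 215--229.

\bibitem{KW} A.~Kasue and T.~Washio, Growth of equivariant harmonic maps and harmonic morphisms, {\it Osaka J. Math.} 27 (1990), 899--928.

\bibitem{Le} C.~LeBrun, Spaces of complex null geodesics in complex-Riemannian geometry, {\it Trans. Amer. Math. Soc.} 278 (1983), 209--231.

\bibitem{LR} A.~Lytchak and M.~Radeschi, Algebraic nature of singular Riemannian foliations in spheres, {\it J. Reine Angew. Math.} 744 (2018), 265--273.

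\bibitem{Mu} H.~F.~M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren, {\it Math. Ann.} 251 (1980), 57--71.

\bibitem{PW} R.~Pantilie and J.~C.~Wood, Harmonic morphisms with one-dimensional fibres on Einstein manifolds, {\it Trans. Amer. Math. Soc.} 354 (2002), 4229--4243.

\bibitem{Ra} M.~Radeschi, Clifford algebras and new singular Riemannian foliations in spheres, {\it Geom. Funct. Anal.} 24 (2014), 1660--1682.

\bibitem{Si} C.~L.~Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten, {\it Nachr. Akad. Wiss. G\"ottingen} (1955), 71--77.

\bibitem{Te} C.-L.~Terng, Submanifolds with flat normal bundle, {\it Math. Ann.} 277 (1987), 95--111.

\bibitem{We} S.~M.~Webster, On the mapping problem for algebraic real hypersurfaces, {\it Invent. Math.} 43 (1977), 53--68.

\bibitem{Ze} M.~Zerner, Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles, {\it C. R. Acad. Sci. Paris S\'er. A} 272 (1971), 1646--1648.

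\end{thebibliography}

\end{document}
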